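\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Wild quotient singularities]{Dual graphs of wild quotient singularities in equal and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

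\begin{abstract}
Lorenzini asked whether wild quotient surface singularities have the same dual graphs over fields and in mixed characteristic. We settle this for arbitrary finite groups, the graphs being weighted by self-intersection numbers. Every graph that occurs in characteristic $p$ also occurs in mixed characteristic, with the same group. In fact, for a given group, the graphs of characteristic $p$ are precisely those that occur with arbitrarily high absolute ramification. This rests on an approximation theorem for group actions on regular local rings of any dimension. On the other hand, for each prime $p$ we use Belyi maps to construct infinitely many graphs that occur in mixed characteristic, but over no field and for no group.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Let $A$ be a complete regular local ring of dimension two with algebraically closed residue field $k$. Let $G$ be a finite group acting on $A$, trivially on $k$ and freely outside the closed point. The invariant ring $R=A^G$ is a \emph{quotient singularity}, which is \emph{wild} if $k$ has characteristic $p>0$ and $p$ divides the order of $G$. Its basic discrete invariant is the \emph{dual graph} of the minimal good resolution. In this paper dual graphs are always weighted by the self-intersection numbers, so they carry the same information as the intersection matrices.

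Over the complex numbers these graphs were listed by Brieskorn \cite{Brieskorn}. In the wild case there are two classification problems, because $A$ may contain the field $k$ or may have mixed characteristic $(0,p)$. Ito and Schr\"oer \cite{IS} singled out three of Lorenzini's questions \cite{LorQ} on the subject. Can the graph be a chain? Can it have several nodes, that is, vertices of valency at least three? \emph{Do the same graphs appear over fields and in mixed characteristic?} They excluded chains, and found graphs with at least two nodes by means of Hermitian curves. Since then Obus and Wewers \cite{OW} and Mitsui \cite{Mitsui} have resolved large classes of singularities coming from curves. Many further graphs for $G=\ZZ/p\ZZ$ over fields were constructed by Lorenzini and Schr\"oer \cite{LS} and by Lorenzini \cite{LorM}.

The purpose of this article is to answer the third question. The difficulty is that nothing obvious connects the two situations. Wild actions need not lift to characteristic zero, and a lifting would in any case raise the dimension. Our first main result describes the graphs of characteristic $p$ entirely in terms of mixed characteristic:

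\begin{maintheorem}[see Theorem \ref{comparison}]
For every finite group $G$ and every weighted graph $\Gamma$ there is an integer $M$ such that the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is the dual graph of a quotient singularity $k[[x,y]]^G$.
\item For each $N$, it is the dual graph of a quotient singularity $A^G$ of mixed characteristic with $p\in\maxid_A^N$.
\item It is the dual graph of one such singularity with $p\in\maxid_A^M$.
\end{enumerate}
\end{maintheorem}

In particular, every graph that occurs over $k$ also occurs in mixed characteristic, with the same group. This includes the graphs attached to Hermitian curves in \cite{IS}, although their shape is not determined there. Behind this lies a statement that holds in every dimension, with no assumption on fixed points:

\begin{maintheorem}[see Theorem \ref{approximation}]
Every action of a finite group on the $k$-algebra $k[[x_1,\ldots,x_d]]$, $d\geq 1$, agrees to any prescribed order with an action on a $d$-dimensional regular local ring of mixed characteristic. Conversely, every action on a sufficiently ramified regular local ring agrees to that order with an action on $k[[x_1,\ldots,x_d]]$.
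\end{maintheorem}

For $d=1$ this belongs to the theory of close local fields of Krasner and Deligne \cite{Deligne}, which is our model. To pass from rings to graphs, we show that the dual graph depends only on a truncation of the action, whose order is bounded in terms of the group and the graph.

The ramification hypothesis in (iii) cannot be dropped, and the answer to the question is therefore negative:

\begin{maintheorem}[see Theorem \ref{no field}]
For every power $q\geq 4$ of $p$ there is a wild quotient singularity of mixed characteristic $(0,p)$, with group of order $q(q-1)$, whose dual graph $\Gamma_q$ does not belong to any quotient singularity over an algebraically closed field, whatever the group and the characteristic.
\end{maintheorem}

The graph $\Gamma_q$ is a star with central weight $-3$ and three arms of determinant $q$. The singularity comes from a Belyi map of degree $q$ whose reduction modulo $p$ is $t\mapsto t^q$. Such maps were studied in \cite{Belyi}, and the geometry resembles the reduction of three point covers in the work of Wewers \cite{Wewers}. For any singularity of characteristic $p$ with the same graph, the role of the Belyi map is taken by the Frobenius map itself. The covering becomes purely inseparable, and the wild part of the local fundamental group disappears. Both halves of the proof use the results of \cite{IS} on Hirzebruch--Jung singularities.

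Lorenzini formulated his questions for $G=\ZZ/p\ZZ$. We show that the inclusion is strict for this group as well, for all $p\geq 5$ (Theorem \ref{prime order}). The closest earlier evidence that we know concerns $p=2$. The weak wild singularities of \cite{Lor13} and \cite{OW} with group $\ZZ/2\ZZ$ and ramification jump $s$ have type $D_{2s+2}$, and $s$ can be even only in mixed characteristic; compare Artin's list \cite{Artin77}. These graphs do, of course, occur over other fields.

The paper is arranged as follows. Section \ref{Generalities} fixes terminology, and Section \ref{Thick} contains two lemmas on rings that agree modulo a power of an element. They are applied to group actions in Section \ref{Approximation} and to resolutions in Section \ref{Comparison}. In Section \ref{Stars} we define the graphs $\Gamma_q$ and state our result on them. Its proof fills Sections \ref{Belyi maps} and \ref{Fields}. The last section treats groups of prime order.

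%===========================================================
\section{Generalities on actions and dual graphs}
\label{Generalities}

Fix an algebraically closed field $k$ of characteristic $p>0$, with ring of Witt vectors $W$, and let $G$ be a finite group. A \emph{$G$-ring} is a complete regular local ring $A$ of positive dimension with residue field $k$, together with a $G$-action that is trivial on $k$. It is a $W$-algebra in a unique way compatible with the residue field, and $G$ acts $W$-linearly. We say that two $G$-rings \emph{agree to order $N$} if there is an equivariant isomorphism of $W$-algebras $A/\maxid_A^N\simeq A'/\maxid_{A'}^N$.

An action is called \emph{isolated} if it is free on the punctured spectrum. A \emph{quotient singularity} is the invariant ring for an isolated action of a group $G\neq 1$ on a two-dimensional $G$-ring. We use the same words for other algebraically closed residue fields. The exceptional divisor of the minimal good resolution is then a tree of projective lines (\cite{Lor13}, Theorem 2.8). Accordingly, when we say that a singularity has dual graph $\Gamma$, it is understood that the exceptional curves are projective lines.

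Let $R$ be a complete normal local ring of dimension two with algebraically closed residue field, and let $\pi_1^\loc(R)$ be the fundamental group of its punctured spectrum. By purity of the branch locus this group is trivial if $R$ is regular. So if $R\subset A$ is a finite extension that is \'etale in codimension one, with $A$ regular and local, it gives the universal covering of the punctured spectrum. Hence $R=A^G$ for an isolated action of $G=\pi_1^\loc(R)$. Moreover, every normal domain that is finite over $R$ and \'etale in codimension one embeds into $A$.

The ring $R$ is a \emph{Hirzebruch--Jung singularity of type $m/b$} if its dual graph is a chain with weights $-b_1,\ldots,-b_l\leq -2$, where
$$
m/b=[b_1,\ldots,b_l]=b_1-1/[b_2,\ldots,b_l].
$$
Over a field, quotient singularities by cyclic groups of order prime to the characteristic are of this kind, because the action can be diagonalized. We need the following result of Ito and Schr\"oer (\cite{IS}, Theorem 2.1 and Propositions 3.7--3.9).

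\begin{proposition}
\label{HJ}
Let $S$ be a Hirzebruch--Jung singularity of type $m/b$ with residue field $k$.
\begin{enumerate}
\item If $p\nmid m$, then $S$ is a quotient singularity with group $\pi_1^\loc(S)\simeq\ZZ/m\ZZ$. This holds in equal and in mixed characteristic.
\item If $S$ contains a field, it is the complete local ring of a toric surface. The images of two disjoint curves on the resolution that meet the two ends of the chain transversally may be taken as toric boundary.
\end{enumerate}
\end{proposition}

We also use that monomial modifications of a regular surface are described, and resolved, by subdividing cones. In mixed characteristic this is part of Kato's theory (\cite{Kato}, \S\S 9--10).

%===========================================================
\section{Transfer along thick divisors}
\label{Thick}

Consider pairs $(C,t)$ consisting of a ring and a nonzerodivisor. An \emph{$n$-congruence} between $(C,t)$ and $(C',t')$ is an isomorphism $C/t^nC\simeq C'/t'^nC'$ that takes the class of $t$ to the class of $t'$. Elements of $C$ and $C'$ are said to \emph{correspond} if their classes do, and likewise for ideals containing $t^n$ and $t'^n$.

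\begin{lemma}
\label{overring}
Suppose an $n$-congruence is given, with $n\geq 3$. Let $D\subset C[1/t]$ be a subring with $C\subset D\subset t^{-1}C$. Then there is a subring $D'\subset C'[1/t']$ with $C'\subset D'\subset t'^{-1}C'$, and an $(n-2)$-congruence between $(D,t)$ and $(D',t')$ compatible with the given one.
\end{lemma}

\proof
The set $J=tD$ is an ideal of $C$ with $t\in J$ and $J^2\subset tJ$. Let $J'\subset C'$ be the corresponding ideal. The ideals $tJ$ and $t'J'$ contain $t^n$ and $t'^n$, respectively, and they correspond. Hence $J'^2\subset t'J'$, which means that $D'=t'^{-1}J'$ is a ring.

The ideals $t^{n-2}J$ and $t'^{n-2}J'$ also correspond. So the rule $x/t\mapsto x'/t'$, for corresponding $x\in J$ and $x'\in J'$, defines an additive bijection
$$
D/t^{n-2}D\longrightarrow D'/t'^{n-2}D'
$$
compatible with the given congruence. Suppose $xy=tz$ with $x,y,z\in J$. Then $x'y'-t'z'\in t'^nC'$, and thus $(x'/t')(y'/t')\equiv z'/t'$ modulo $t'^{n-2}D'$. The bijection is therefore multiplicative.
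\qed

\begin{lemma}
\label{invariants}
Let $G$ act on $C$ and $C'$, fixing $t$ and $t'$, and suppose an equivariant $n$-congruence is given. Assume that $t'$ lies in the Jacobson radical of $C'$, and that $t^c$ lies in the image of $\Tr=\sum_{\sigma\in G}\sigma$ for some $c<n$. Then the congruence restricts to an $(n-c)$-congruence between $(C^G,t)$ and $(C'^G,t')$.
\end{lemma}

\proof
Write $t^c=\Tr(x)$. For a corresponding $x'$ we have $\Tr(x')=t'^c(1+t'^{n-c}y')$, and the second factor is an invariant unit. So $t'^c$ is a trace as well.

The map $C^G/t^{n-c}C^G\to C/t^{n-c}C$ is injective. We claim that its image equals that of $(C/t^nC)^G$. The obstruction to lifting an element of $(C/t^nC)^G$ to $C^G$ lies in $H^1(G,t^nC)$. The map from this group to $H^1(G,t^{n-c}C)$ can be identified with multiplication by $t^c$ on $H^1(G,C)$. It vanishes, because traces annihilate group cohomology in positive degrees. This proves the claim. The same description holds for $C'$, and the assertion follows.
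\qed

\medskip
Neither construction changes if $t,t'$ are replaced by other corresponding generators of the same ideals, invariant ones in the case of Lemma \ref{invariants}. They therefore apply stalkwise to noetherian schemes with effective Cartier divisors $Z,Z'$. Here an $n$-congruence means an isomorphism of schemes $nZ\simeq nZ'$ taking $Z$ to $Z'$. For the same reason, the construction in Lemma \ref{overring} respects group actions.

%===========================================================
\section{Approximation of group actions}
\label{Approximation}

In this section the dimension and the fixed loci are arbitrary.

\begin{theorem}
\label{approximation}
Let $G$ be a finite group, and let $d\geq 1$ and $N\geq 2$ be integers.
\begin{enumerate}
\item Every $d$-dimensional $G$-ring of characteristic $p$ agrees to order $N$ with a $d$-dimensional $G$-ring of mixed characteristic.
\item There is an integer $M$, depending only on $G,d,N$, such that every $d$-dimensional $G$-ring $A$ with $p\in\maxid_A^M$ agrees to order $N$ with a $d$-dimensional $G$-ring of characteristic $p$.
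\end{enumerate}
\end{theorem}

\proof
(i) We may assume that $G$ acts faithfully on the given ring $A$. The complete local domain $A^G$ is finite and generically separable over some subring $B=k[[z_1,\ldots,z_d]]$, by the Cohen--Gabber Theorem \cite{KS}. Thus $\Frac(A)$ is separable over $\Frac(B)$. Choose a primitive element $\theta\in A$, with minimal polynomial $F\in B[T]$, and write $\dot F$ for the derivative. Let $t\in\maxid_B$ be a nonzero multiple of the discriminant of $F$. Then $C=B[\theta]$ satisfies
$$
C\subset A\subset t^{-1}C\quad\text{and}\quad t\in\dot F(\theta)C.
$$

Put $n=N+4$, choose a lift $\tilde t\in W[[z_1,\ldots,z_d]]$ of $t$, and set
$$
B'=W[[z_1,\ldots,z_d]]/(p-\tilde t^{\,n}).
$$
This ring is regular of dimension $d$. If $t'$ denotes the class of $\tilde t$, then $B'/t'^nB'=B/t^nB$ has dimension $d-1$. So $p=t'^n$ is nonzero, and $B'$ has mixed characteristic. Choose a monic polynomial $F'\in B'[T]$ corresponding to $F$, and let $\theta'$ be the class of $T$ in $C'=B'[T]/(F')$. We have an $n$-congruence between $(C,t)$ and $(C',t')$.

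Lemma \ref{overring} yields a ring $C'\subset A'\subset t'^{-1}C'$ with
$$
A'/t'^{n-2}A'\simeq A/t^{n-2}A.
$$
It is a finite extension of $B'$, and $A'/t'A'$ is local. Hence $A'$ is complete local of dimension $d$. Its embedding dimension equals that of $A$, so it is regular.

It remains to construct the action. Given $\sigma\in G$, choose $\xi\in A'$ corresponding to $\sigma(\theta)$. Then $F'(\xi)\in t'^{n-2}A'$. Since $\dot F(\sigma\theta)$ divides $t$, the element $\dot F'(\xi)$ divides an element of $t'+t'^{n-2}A'$, hence divides $t'$. Newton's method gives a root $\theta_\sigma\in A'$ of $F'$ with
$$
\theta_\sigma\equiv\xi \pmod{t'^{n-3}}.
$$
Again $\dot F'(\theta_\sigma)$ divides $t'$. By Taylor expansion, no other root in the domain $A'$ is congruent to $\theta_\sigma$ modulo $t'^2$.

The substitution $\theta'\mapsto\theta_\sigma$ is an automorphism $\sigma'$ of $\Frac(A')$ over $\Frac(B')$. It preserves $A'$, which is the integral closure of $B'$. Each element of $A'$ has the form $P(\theta')/t'$ with $P\in B'[T]$, and is mapped to $P(\theta_\sigma)/t'$. It follows that $\sigma'$ and $\sigma$ induce the same automorphism of $A'/t'^{n-4}A'\simeq A/t^{n-4}A$. In particular, the roots $\sigma'\tau'(\theta')$ and $(\sigma\tau)'(\theta')$ are congruent modulo $t'^2$, and hence equal. So $\sigma\mapsto\sigma'$ is an action, and $A'$ agrees with $A$ to order $n-4=N$.

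(ii) Let $g$ be the order of $G$. We first produce invariant parameters of bounded colength, by a device due to Dade. As $k$ is infinite, one can successively choose $\ell_1,\ldots,\ell_d\in\maxid_A$ so that $\sigma_1\ell_1,\ldots,\sigma_d\ell_d$ give a basis of $\maxid_A/\maxid_A^2$ for all $\sigma_i\in G$. The initial forms of the invariants $a_i=\prod_\sigma\sigma(\ell_i)$ have degree $g$ and no common zero in projective space. Thus $a_1,\ldots,a_d$ is a regular sequence, and the ideal $\mathfrak a$ it generates has colength $\lambda=g^d$. In particular $\maxid_A^\lambda\subset\mathfrak a$.

Commutative algebra structures with a $G$-action on a free module of rank $\lambda$ are the solutions of a finite system of polynomial equations over $\ZZ$. The unknowns are the structure constants, the coordinates of the unit, and the matrices of the group elements. By Artin's Strong Approximation Theorem (\cite{Artin69}, Theorem 6.1), there is an integer $n\geq N$, depending only on this system and on $N$, such that each solution in $k[[z]]/(z)^n$ is congruent modulo $(z)^N$ to a solution in $k[[z]]$. Here $z=(z_1,\ldots,z_d)$.

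Put $M=\lambda n$. If $p\in\maxid_A^M$, then $A/\mathfrak a^n$ is an algebra over $k[[z]]/(z)^n$ via $z_i\mapsto a_i$. As a module it has $\lambda$ generators, and comparing lengths we see that it is free. We obtain a finite free $k[[z]]$-algebra $A'$ with a $G$-action, and an equivariant isomorphism $A'/(z)^NA'\simeq A/\mathfrak a^N$. As in (i), the ring $A'$ is complete local, of dimension and embedding dimension $d$. It is the desired $G$-ring.
\qed

%===========================================================
\section{Comparison of dual graphs}
\label{Comparison}

We return to dimension two. Let us say that a $G$-ring $A$ \emph{realizes} a weighted graph $\Gamma$ if $A$ is two-dimensional, the action is isolated, and $A^G$ has dual graph $\Gamma$.

\begin{theorem}
\label{comparison}
Let $G\neq 1$ be a finite group and $\Gamma$ a weighted graph. There is an integer $M$, depending only on $G$ and $\Gamma$, such that the following are equivalent:
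\begin{enumerate}
\item Some $G$-ring of characteristic $p$ realizes $\Gamma$.
\item For each $N$, some $G$-ring $A$ of mixed characteristic with $p\in\maxid_A^N$ realizes $\Gamma$.
\item Some $G$-ring $A$ of mixed characteristic with $p\in\maxid_A^M$ realizes $\Gamma$.
\end{enumerate}
\end{theorem}

We deduce this from a statement on finite determinacy. It is essential that the bound does not depend on the ring.

\begin{proposition}
\label{determinacy}
There is an integer $N_0\geq 2$, depending only on $\Gamma$ and the order of $G$, with the following property. If $A$ realizes $\Gamma$, then so does every two-dimensional $G$-ring $A'$ that agrees with $A$ to order $N_0$.
\end{proposition}

\noindent\emph{Proof that Proposition \ref{determinacy} implies Theorem \ref{comparison}.}
For (i)$\Rightarrow$(ii), apply Theorem \ref{approximation} (i) with the order $\max(N,N_0)$. The new ring $A'$ has $p\in\maxid_{A'}^N$, because $A'/\maxid_{A'}^N$ has characteristic $p$. The implication (ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(i), take the integer $M$ that Theorem \ref{approximation} (ii) provides for $d=2$ and the order $N_0$.
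\qed

\medskip\noindent\emph{Proof of Proposition \ref{determinacy}.}
Let $g$ be the order of $G$, put $R=A^G$, and let $X\to\Spec(R)$ be the minimal good resolution, with reduced exceptional divisor $D=\sum E_i$. We shall build $X$ from $A$ by a blowing-up, a normalization and a quotient, and bound the precision lost each time.

\medskip
{\bf Step 1.} Let $K$ be the exceptional $\QQ$-divisor with $K\cdot E_i=-2-E_i^2$. It is numerically equivalent to $\omega_X$. By negative-definiteness there is an effective exceptional divisor $Z_0$, with coefficients depending only on $\Gamma$, such that
$$
-Z_0\cdot E_i\geq\max\{1,(K+D)\cdot E_i\}\quad\text{for all $i$.}
$$
We have $H^1(X,\omega_X\otimes\shL)=0$ whenever $\shL$ has nonnegative degree on all $E_i$ (\cite{Kollar}, Theorem 10.4). Hence $H^1(X,\O_X(-Z_0-D))=0$. An invertible sheaf with nonnegative degrees on a tree of projective lines is globally generated, so $\O_X(-Z_0)$ is globally generated. As $k$ is infinite, two general sections $a_0,b_0\in R$ generate it along $D$, and thus everywhere.

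Put $a=a_0^g$, $b=b_0^g$ and $Z=gZ_0$. The colength of $(a,b)$ in $A$ is its multiplicity $\lambda=-gZ^2$. Let
$$
Y=V(aT_1-bT_0)\subset\PP^1_A
$$
be the blowing-up of $(a,b)$, and let $\tilde Y$ be its normalization. The morphism $(a:b):X\to\PP^1_R$ is finite, because $-Z$ is ample. So $X$ and $\tilde Y$ are the normalizations of its image in $\Frac(R)$ and $\Frac(A)$, respectively. Consequently $X=\tilde Y/G$. The quotient map $\pi:\tilde Y\to X$ is flat of degree $g$, because $\tilde Y$ is Cohen--Macaulay and $X$ is regular. On each of these schemes, write $I$ for the invertible ideal generated by $a,b$.

\medskip
{\bf Step 2.} Choose an integer $c\geq 1$ with $Z-K\leq cZ$. We claim that
\begin{equation}
\label{bounds}
I\O_{\tilde Y}\subset\O_Y,\qquad I^c\subset\Tr(\pi_*\O_{\tilde Y}),\qquad I^{cg}\subset\operatorname{disc}(\pi),
\end{equation}
where $\operatorname{disc}(\pi)\subset\O_X$ is the discriminant ideal.

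The relative dualizing sheaf of $Y$ over $A$ is $I^{-1}$. By finite duality, that of $\tilde Y$ is $I^{-1}\mathfrak c$, where $\mathfrak c$ is the conductor of $\tilde Y\to Y$. Write it as $\O_{\tilde Y}(\tilde K)$ for an exceptional Weil divisor $\tilde K$. From $\mathfrak c\subset\O_{\tilde Y}$ we get $\tilde K\leq\pi^*Z$. The coefficients of $\tilde K$ are discrepancies over the regular ring $A$, so $\tilde K\geq 0$. This means $I\O_{\tilde Y}\subset\mathfrak c$, which gives the first inclusion.

Let $\Delta$ be the different of $\pi$. It is exceptional, because the action is isolated. The exceptional divisors $\tilde K-\Delta$ and $\pi^*K$ are numerically equivalent by the Hurwitz formula, hence equal. Thus $\Delta\leq\pi^*(Z-K)\leq c\,\pi^*Z$. Taking norms we get the third inclusion. Finally, the trace maps $\pi_*\O_{\tilde Y}(\Delta)=\mathcal{H}om(\pi_*\O_{\tilde Y},\O_X)$ onto $\O_X$, since $\O_X$ is locally a direct summand of $\pi_*\O_{\tilde Y}$. As $\O_{\tilde Y}(\Delta)\subset I^{-c}\O_{\tilde Y}$, the second inclusion follows.

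\medskip
{\bf Step 3.} Put $m=cg+2$, $n=m+c+2$ and $N_0=\lambda n$. Suppose that $A'$ agrees with $A$ to order $N_0$. Choose $a_0',b_0'\in A'$ corresponding to $a_0,b_0$. Their norms $a'=\prod_\sigma\sigma(a'_0)$ and $b'=\prod_\sigma\sigma(b'_0)$ lie in $R'=A'^G$ and correspond to $a,b$. We have $\maxid_A^\lambda\subset(a,b)$, and the Nakayama Lemma gives $\maxid_{A'}^\lambda\subset(a',b')$. Hence $a',b'$ is a regular sequence, and
$$
A/(a,b)^n\simeq A'/(a',b')^n.
$$
This yields an equivariant $n$-congruence between $Y$ and $Y'=V(a'T_1-b'T_0)\subset\PP^1_{A'}$, with respect to $I$ and $I'=(a',b')$.

By the first inclusion in (\ref{bounds}) and Lemma \ref{overring}, there is a finite equivariant morphism $\tilde Y'\to Y'$ that is an isomorphism outside $V(I')$, together with an equivariant $(n-2)$-congruence between $\tilde Y$ and $\tilde Y'$. Put $X'=\tilde Y'/G$. By the second inclusion and Lemma \ref{invariants}, applied to the semilocal rings of the orbits, we get a compatible $m$-congruence between $X$ and $X'$.

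The morphism $X'\to\Spec(R')$ is proper, and is an isomorphism over the punctured spectrum. At closed points, which all lie on $V(I')$, the local rings of $X'$ have dimension two. As $m\geq 2$, they have the same embedding dimension as those of $X$. So $X'$ is regular. Likewise $\tilde Y'$ is Cohen--Macaulay, because this can be tested on the Cartier divisor $V(I')$.

It follows that $\pi':\tilde Y'\to X'$ is flat. By the congruence it has degree $g$, and its discriminant ideal corresponds to that of $\pi$ modulo $I^m$. Since $m>cg$, the third inclusion in (\ref{bounds}) and the Nakayama Lemma give $I'^{cg}\subset\operatorname{disc}(\pi')$. So $\pi'$ is \'etale of degree $g$ outside $V(I')$. In other words, the action on $A'$ is isolated.

Finally, the congruence identifies the reduced exceptional divisors of $X$ and $X'$. It also identifies the conormal sheaves of their components, because $2E_i\leq mZ$. Thus $X'$ is a good resolution with weighted graph $\Gamma$. It is minimal, since this can be read off from the graph.
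\qed

%===========================================================
\section{Dual graphs that occur over no field}
\label{Stars}

Let $q\geq 4$ be a power of $p$. Put $r=q/p$ if $q>p$, and $r=2$ if $q=p$. In both cases $q/r$ has $p$-adic valuation one. Define
$$
(\beta_1,\beta_2,\beta_3)=(q-r-1,\;r-1,\;1)\quad\text{and}\quad\gamma_j=q-\beta_j.
$$
These integers are positive and prime to $p$, and they satisfy
$$
\beta_1+\beta_2+\beta_3=q-1,\qquad\gamma_1+\gamma_2+\gamma_3=2q+1.
$$
Let $\Gamma_q$ be the star with central weight $-3$ whose three arms, read from the center outwards, are given by the continued fractions of $q/\gamma_j$. For example, each arm of $\Gamma_4$ consists of three vertices of weight $-2$.

\begin{theorem}
\label{no field}
The graph $\Gamma_q$ is realized by a $G$-ring of mixed characteristic, for a group $G$ of order $q(q-1)$. It is not the dual graph of a quotient singularity over any algebraically closed field.
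\end{theorem}

Together with Theorem \ref{comparison}, this answers Lorenzini's question:

\begin{corollary}
For each prime $p$, the dual graphs of wild quotient singularities over $k$ form a proper subset of those in mixed characteristic with residue field $k$. The complement is infinite.
\end{corollary}

The two assertions of the theorem are proved in the next two sections. Both proofs use the following description of an arm. If $q/\gamma_j=[b_1,\ldots,b_l]$, define vectors in $\ZZ^2$ by
\begin{equation}
\label{rays}
v_0=(1,0),\qquad v_1=(1,1),\qquad v_{i+1}=b_iv_i-v_{i-1}.
\end{equation}
Then $v_{l+1}=qv_1-\gamma_jv_0=(\beta_j,q)$. The vectors $v_1,\ldots,v_l$ give the minimal regular subdivision of the cone spanned by $(1,0)$ and $(\beta_j,q)$.

%===========================================================
\section{Belyi maps that lift the Frobenius}
\label{Belyi maps}

Here we prove the first assertion of Theorem \ref{no field}. Given coordinates $t$ and $u$ on two projective lines, we write
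$$
(t_1,t_2,t_3)=(t,\,1-t,\,1/t)\quad\text{and}\quad(u_1,u_2,u_3)=(u,\,1-u,\,1/u)
$$
for the parameters at $0,1,\infty$.

\begin{lemma}
\label{belyi map}
There is a finite morphism $\varphi:\PP^1_W\to\PP^1_W$, $u=\varphi(t)$, of degree $q$ that reduces to $u=t^q$ modulo $p$, and whose generic fiber is ramified only at $t=0,1,\infty$. In the local ring at the closed point $p=t_j=0$ it has the form
\begin{equation}
\label{local form}
u_j=t_j^{\gamma_j}(t_j^{\beta_j}+p\epsilon_j),\qquad\text{with $\epsilon_j$ a unit.}
\end{equation}
\end{lemma}

\proof
Note that $\gamma_1=r+1$ and $\gamma_2=q-r+1$. Put $Q=1-(q/r)t$, and expand $Q\cdot(1-t)^{-\gamma_2}=\sum c_it^i$ in $W[[t]]$. Then
\begin{gather*}
c_r=\binom qr-\frac qr\binom{q-1}{r-1}=0,\\
c_{r+1}=\binom{q+1}{r+1}-\frac qr\binom qr=-\frac1r\binom q{r+1}.
\end{gather*}
Since $r+1$ is prime to $p$, the last binomial coefficient has the same valuation as $q$. So $c_{r+1}$ has valuation one. Set
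$$
V=\sum_{i<r}c_it^i,\qquad P=Q-(1-t)^{\gamma_2}V,\qquad\varphi=P/Q.
$$
The polynomial $P$ has degree at most $q$, and its lowest term is $c_{r+1}t^{\gamma_1}$. Modulo $p$ we have $Q\equiv1$ and $(1-t)^{-\gamma_2}\equiv(1-t)^{r-1}/(1-t^q)$. Hence $V\equiv(1-t)^{r-1}$ and $P\equiv t^q$. So $\varphi$ is a finite morphism of degree $q$ with the stated reduction.

The Wronskian $\dot PQ-P\dot Q$ has degree at most $q$. It is divisible by $t^{\gamma_1-1}(1-t)^{\gamma_2-1}$, which has degree $q$. Therefore
$$
\dot PQ-P\dot Q=\gamma_1c_{r+1}\,t^{\gamma_1-1}(1-t)^{\gamma_2-1},
$$
and the assertion on ramification follows. Comparing lowest terms at $t=1$, we find $\gamma_2V(1)Q(1)=\gamma_1c_{r+1}$. Thus $V(1)$ has valuation one.

Now $u_j/t_j^{\gamma_j}$ is regular at $p=t_j=0$, and is congruent to $t_j^{\beta_j}$ modulo $p$. Up to a unit, its value at $t_j=0$ is $c_{r+1}$, $V(1)$ or $q/r$, for $j=1,2,3$. Each of these has valuation one, which gives (\ref{local form}).
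\qed

\medskip
Let $Y$ be the normalized blowing-up of the $u$-line $\PP^1_W$ in the ideals $(p^q,u_j^{\beta_j})$, taken at the three closed points $p=u_j=0$. Its closed fiber is
$$
\Div(p)=E+\beta_1T_1+\beta_2T_2+\beta_3T_3.
$$
Here $E$ is the strict transform of $\PP^1_k$. The curve $T_j$ belongs to the monomial valuation taking the values $(\beta_j,q)$ on $(p,u_j)$, and its function field is generated by $\eta_j=u_j^{\beta_j}/p^q$. The point $y_j=E\cap T_j$ is resolved by the subdivision (\ref{rays}). On this resolution, $p$ vanishes to order one along $E$ and along its three neighbors, so $E$ has self-intersection $-3$ there.

Since $W$ is henselian, the curve $E\subset Y$ can be contracted to a normal point (\cite{BLR}, \S6.7, Proposition 4). Let $R$ be the complete local ring at this point. We have just seen that its dual graph is $\Gamma_q$.

\begin{proposition}
\label{mixed example}
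The ring $R$ is a quotient singularity, with group of order $q(q-1)$.
\end{proposition}

\proof
Let $Y'$ be the blowing-up of the $t$-line $\PP^1_W$ in the ideals $(p,t_j^{\beta_j})$. Write $E'$ for the strict transform of the closed fiber and $T'_j$ for the exceptional curves. Omitting the index $j$, we have two charts, on which (\ref{local form}) gives
\begin{align*}
p=st^\beta:&\qquad p^q=t^{q\beta}s^q,\qquad u^\beta=t^{q\beta}(1+s\epsilon)^\beta;\\
t^\beta=\xi p:&\qquad u^\beta=p^q\xi^\gamma(\xi+\epsilon)^\beta.
\end{align*}
The first chart is regular, and the second is a hypersurface with at most one singular point. So $Y'$ is normal. It is regular along $E'$, which is given by $s=0$ and does not meet the second chart over the center. From $\Div(p)=E'+\sum\beta_jT'_j$ we get
$$
E'^2=-(\beta_1+\beta_2+\beta_3)=-(q-1).
$$

The ideal $(p^q,u^\beta)$ is invertible on both charts, so $\varphi$ induces a morphism $Y'\to Y$. It maps $T'_j$ to $T_j$ by
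$$
\eta=\xi^\gamma(\xi+\bar\epsilon)^\beta,\qquad\bar\epsilon\in k^\times.
$$
This map is nonconstant, hence $Y'\to Y$ is finite and the preimage of $E$ is $E'$. The map is also separable, because $p\nmid\gamma$. Moreover, $p$ vanishes to the same order $\beta_j$ along $T'_j$ and $T_j$. So $Y'\to Y$ is \'etale at the generic points of the $T'_j$. The horizontal ramification divisors are the closures of the points $t_j=0$. They pass through $\xi=0$ and are disjoint from $E'$.

Now form the Stein factorization of the map from $Y'$ to the contraction of $E$. It contracts exactly $E'$. Let $S$ be the complete local ring at the resulting point. By the preceding paragraph, $R\subset S$ is finite of degree $q$ and \'etale in codimension one. The ring $S$ is a Hirzebruch--Jung singularity of type $(q-1)/1$. By Proposition \ref{HJ} it has a regular extension $A$ of degree $q-1$ that is \'etale in codimension one. As explained in Section \ref{Generalities}, it follows that $R=A^G$ for an isolated action of a group of order $q(q-1)$.
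\qed

%===========================================================
\section{The same graphs over fields}
\label{Fields}

We now prove the second assertion of Theorem \ref{no field}. Let $R$ be any complete normal two-dimensional local ring with dual graph $\Gamma_q$ that contains its algebraically closed residue field. The characteristic is arbitrary. Let $X\to\Spec(R)$ be the minimal resolution, $D$ the reduced exceptional divisor, and $E$ the central curve. The divisor $D$ has nonpositive degree on each of its components, so it is the fundamental cycle. It has arithmetic genus zero, so $R$ is rational \cite{Artin66}. Invertible sheaves on $X$ are therefore determined by their degrees (\cite{Lipman}, Theorem 12.1).

For each arm, choose a curve $T_j\subset X$ meeting $D$ transversally in a single point, which lies on the outermost component of the arm. Let $X\to Y$ be the contraction of the three arms to points $y_j$. We keep the names $E,T_j$ on $Y$, and write $L=\Frac(R)$. The graph alone forces the existence of functions that behave like $p$ and $u$ in the previous section:

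\begin{lemma}
\label{two functions}
There are $f,u\in L$ such that $u$ maps $E\subset X$ isomorphically to $\PP^1$, and on $Y$ we have
$$
\Div(f)=E+\sum\beta_jT_j,\quad\Div(u)=q(T_1-T_3),\quad\Div(1-u)=q(T_2-T_3).
$$
\end{lemma}

\proof
Attach the vectors $v_0,\ldots,v_{l+1}$ of (\ref{rays}) to the curve $E$, the components of the $j$-th arm, and $T_j$, in this order. The first coordinates, for all three arms together, define a divisor on $X$ of degree zero on every exceptional curve. It is principal, and this gives $f$.

The second coordinates on the $j$-th arm define an effective divisor $H_j$. It has degree one on $E$ and degree zero on all other exceptional curves. So the pairwise disjoint divisors $H_1,H_2,H_3$ are the zero schemes of sections $e_1,e_2,e_3$ of one invertible sheaf $\shL$.

For $n\geq 0$, the sheaf $\shL^{-1}(-nD)|_D$ has degree $\geq-1$ on $E$ and nonnegative degree on the other components. Its first cohomology vanishes, as one sees by removing the components of the arms one at a time. By the Theorem on Formal Functions, $H^1(X,\shL^{-1})=0$. The Koszul sequence
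$$
0\longrightarrow\shL^{-1}\longrightarrow\O_X^{\oplus2}\xrightarrow{(e_1,e_2)}\shL\longrightarrow0
$$
now shows that $e_3=ae_1+be_2$ with $a,b\in R$. The three sections have distinct zeros on $E$, so $a$ and $b$ are units. The function $u=ae_1/e_3$ has the required properties.
\qed

\begin{proposition}
If the characteristic of $R$ is different from $p$, then $R$ is not a quotient singularity.
\end{proposition}

\proof
By Lemma \ref{two functions}, the normalization of $R$ in $L(u^{1/q},(1-u)^{1/q})$ is \'etale in codimension one. If $R=A^G$ is a quotient singularity, this field embeds into $\Frac(A)$. Extend the valuation of $E$ to $\Frac(A)$. Its residue field then contains the function field of the Fermat curve of degree $q\geq4$, which has positive genus. But a divisorial valuation centered at the closed point of the regular ring $A$ is reached by blowing up points, so its residue field is rational. This contradicts L\"uroth's Theorem.
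\qed

\medskip
In characteristic $p$ we compute the local fundamental group by a purely inseparable covering, as Artin did for rational double points \cite{Artin77}.

\begin{proposition}
If $R$ has characteristic $p$, then $\pi_1^\loc(R)\simeq\ZZ/(q-1)\ZZ$, and $R$ is not a quotient singularity.
\end{proposition}

\proof
Put $t=u^{1/q}$, so that $t_j^q=u_j$ for all $j$. The extension $L\subset L(t)$ has degree $q$, because $u$ is a coordinate on $E$. Let $Y'$ and $S$ be the normalizations of $Y$ and $R$ in $L(t)$. They are finite and radicial over $Y$ and $R$.

We claim that $Y'$ is regular, and that the pullback $E'$ of the $\QQ$-Cartier divisor $E$ is a smooth curve. At a closed point of $E$ where $u$ takes a value $c\neq0,1,\infty$, the functions $f,u-c$ are regular parameters on $Y$. Hence $f,t-c^{1/q}$ are regular parameters on $Y'$, and $E'$ is given by $f=0$.

Next consider $y_j$, and put $s=f/t_j^{\beta_j}$. Near $y_j$, the functions $s^q=f^q/u_j^{\beta_j}$ and $u_j$ have divisors $qE$ and $qT_j$. So they form a system of parameters in $\O_{Y,y_j}$. Its multiplicity is $q$, since $u_j$ has a simple zero on $E$. In the local ring of $Y'$ over $y_j$, the ideal $(s^q,t_j^q)$ thus has multiplicity $q^2$, and the ideal $(s,t_j)$ has multiplicity one. This ring is Cohen--Macaulay, so $(s,t_j)$ has colength one. Hence the ring is regular, and $E'$ is given by $s=0$. This proves the claim.

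The curve $E'$ is smooth and purely inseparable over $\PP^1$, so $E'\simeq\PP^1$. On $Y$ we have
\begin{equation}
\label{self-intersection}
E^2=-3+\sum\gamma_j/q=-(q-1)/q,
\end{equation}
and thus $E'^2=qE^2=-(q-1)$. So $S$ is a Hirzebruch--Jung singularity of type $(q-1)/1$. Universal homeomorphisms preserve fundamental groups, and Proposition \ref{HJ} gives $\pi_1^\loc(R)=\pi_1^\loc(S)\simeq\ZZ/(q-1)\ZZ$.

If $R$ were a quotient singularity, its group would therefore be cyclic of order prime to $p$. The dual graph would then be a chain, which $\Gamma_q$ is not.
\qed

\medskip
This completes the proof of Theorem \ref{no field}.

%===========================================================
\section{Groups of prime order}
\label{Prime order}

In this final section we take $q=p\geq5$, so that $(\beta_1,\beta_2,\beta_3)=(p-3,1,1)$. Let $\Lambda_p$ be the star with central weight $-1$ whose arms are given by the continued fractions of $p/\beta_j$.

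\begin{theorem}
\label{prime order}
The graph $\Lambda_p$ is realized by a $\ZZ/p\ZZ$-ring of mixed characteristic. It is not the dual graph of a quotient singularity with group $\ZZ/p\ZZ$ over any algebraically closed field.
\end{theorem}

\proof
Let $Y$ and $R=A^G$ be as in Section \ref{Belyi maps}. In a neighborhood of $E$, the function $h=p^p\,u^{-\beta_1}(1-u)^{-\beta_2}$ has divisor $pE+p(p-1)T_3$. Adjoin a $(p-1)$-th root of $h$ to $R$ and normalize. This gives an extension $R\subset R_1$ of degree $p-1$ that is \'etale in codimension one, and in which the valuation of $E$ is totally ramified. Hence $R_1=A^{G_1}$ for a subgroup $G_1\subset G$ of order $p$.

Let $Y_1$ be the normalization in $\Frac(R_1)$ of the base change of $Y$ to $R$, and let $E_1$ be the curve over $E$. Away from the three points over the $y_j$, the scheme $Y_1$ is regular. At $y_j$, the function $h$ equals the monomial $p^pu_j^{-\beta_j}$ up to units and $(p-1)$-th powers. So the covering is toric there. It belongs to the sublattice of all $(x,y)\in\ZZ^2$ with $x\equiv\beta_jy$ modulo $p-1$, which has the basis $w_0=(p-1,0)$, $w_1=(\beta_j,1)$. Our cone is spanned by $w_0$ and
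$$
(\beta_j,p)=pw_1-\beta_jw_0.
$$
The resulting arm is therefore given by $p/\beta_j$. Formula (\ref{self-intersection}) holds here as well, and yields $E_1^2=E^2/(p-1)=-1/p$. On the resolution, the central curve has self-intersection $-1/p-\sum\beta_j/p=-1$. So $R_1$ has dual graph $\Lambda_p$.

Over fields of characteristic different from $p$, quotients by $\ZZ/p\ZZ$ have chains as dual graphs. Characteristic $p$ is handled by the next proposition.
\qed

\begin{proposition}
Let $R$ be a complete normal two-dimensional local $k$-algebra with residue field $k$ and dual graph $\Lambda_p$, and let $U$ be its punctured spectrum. Then $H^1(U,\ZZ/p\ZZ)=0$.
\end{proposition}

\proof
Let $Y$ be obtained from the minimal good resolution by contracting the arms to points $y_j$, and let $E\subset Y$ be the central curve. Then $U=Y\smallsetminus E$ and $E^2=-1/p$. By Proposition \ref{HJ}, the pair $(Y,E)$ is formally toric at $y_j$. In particular $E\simeq\PP^1$, the divisor $pE$ is Cartier, and the sheaves
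$$
\shM_i=\O_Y(iE)/\O_Y((i-1)E)
$$
are invertible on $E$.

The cone at $y_j$ is spanned by $w_0$ and $pw_1-\beta_jw_0$ for a lattice basis $w_0,w_1$, where $w_0$ belongs to $E$. So the monomials of order $-i$ along $E$ have as orders along the other boundary curve precisely the integers congruent to $i\beta_j$ modulo $p$. Writing $\langle\ \rangle$ for the least nonnegative residue modulo $p$, we infer
\begin{equation}
\label{powers}
\shM_{pi}=\shM_i^{\otimes p}\Bigl(\sum\langle i\beta_j\rangle y_j\Bigr).
\end{equation}
Since $\deg(\shM_{pi})=piE^2=-i$, it follows that $\deg(\shM_i)<0$ for $i\geq1$, and that $\deg(\shM_1)=-1$. Consequently $H^1(U,\O_U)$ is the increasing union of the groups $H^1(Y,\O_Y(iE))$, $i\geq0$, with successive quotients $H^1(E,\shM_i)$.

By Artin--Schreier theory, a nonzero element of $H^1(U,\ZZ/p\ZZ)$ gives a nonzero class $\zeta\in H^1(U,\O_U)$ with $\Fr(\zeta)=\zeta$. Choose $i\geq 0$ minimal with $\zeta\in H^1(Y,\O_Y(iE))$. We have $i\neq0$, because $H^1(Y,\ZZ/p\ZZ)=H^1(E,\ZZ/p\ZZ)=0$ by proper base change. So $\zeta$ has a nonzero image $\bar\zeta\in H^1(E,\shM_i)$, and $i\geq2$ because $H^1(E,\shM_1)=0$. From $\Fr(\zeta)=\zeta$ and $i<pi$ we see that the $p$-th power map $\shM_i\to\shM_{pi}$ annihilates $\bar\zeta$.

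We conclude with the description of the Frobenius kernel by exact differentials that goes back to Tango \cite{Tango}. Represent $\bar\zeta$ by a cocycle $(\zeta_{\mu\nu})$ on an affine covering, and write $\zeta_{\mu\nu}^p=f_\mu-f_\nu$ with local sections $f_\mu$ of $\shM_{pi}$. By (\ref{powers}), the canonical connection on $\shM_i^{\otimes p}$ extends to
$$
\nabla:\shM_{pi}\longrightarrow\shM_{pi}\otimes\Omega^1_E(y_1+y_2+y_3).
$$
The $\nabla f_\mu$ glue to a global section of the sheaf on the right, which has degree $1-i<0$. So they vanish, and $f_\mu=g_\mu^p$ for rational sections $g_\mu$ of $\shM_i$. These are regular, because the coefficients in (\ref{powers}) are smaller than $p$. Thus $\zeta_{\mu\nu}=g_\mu-g_\nu$ is a coboundary, a contradiction.
\qed

%===========================================================
\end{document}
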